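# Supernova Neutrino Detection on Earth with Self-Interactions of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flavor ratios of supernova neutrino events are usually computed by treating collective effects and MSW effects as separate steps. We remove this assumption for the early $\nu_e$ burst. In the three-flavor, multi-angle bulb model we prove that the burst leaves the star in the heaviest mass eigenstate, with an adiabatic error bound that is independent of the strength of the self-interaction. The result holds for both hierarchies and extends to the exact many-body evolution. A second bound, for weaker coupling, allows all six species, time dependence and broken spherical symmetry. As a consequence, a ratio of event numbers gives the hierarchy and, for the normal hierarchy, gives $\theta_{13}$ in the range above $1.5^\circ$.

**Key words:** supernova, neutrino, collective effects, MSW effects, adiabatic theorem, Earth matter effects

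**PACS:** 14.60.Pq, 13.15.+g, 97.60.Bw

## 1 Introduction

The neutrinos from a Galactic supernova (SN) will carry information about both the star and lepton mixing. To read it, one must control collective effects, Mikheyev-Smirnov-Wolfenstein (MSW) effects and Earth matter effects. Guo, Huang and Young [1] combined a step-function model of the first with a Landau-Zener formula for the second. Their ratio of $\nu_e$ to $\bar\nu_e$ events is sensitive to $\theta_{13}<1.5^\circ$ and nearly flat above. It also depends on the spectra and the density profile. The angle has since been measured to be about $8.5^\circ$ [2].

The cleanest signal at such an angle is the early $\nu_e$ burst. Without self-interactions it emerges as the heaviest mass eigenstate [3,4], and it remains a principal test of the hierarchy [5]. Collective effects are usually dismissed because they conserve lepton number [6] and need a spectral crossing to become unstable [7,8]. These arguments do not cover the MSW region, where lepton flavor number changes by order one. When the two regions overlap and the profile is steep, the burst does develop spectral splits [9,10], which were recently found to be unstable [11]. If the collective outcome is left arbitrary, only broad constraints remain, such as an electron fraction below about $0.5$ for the normal hierarchy [12].

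The closest earlier work is that of Duan, Fuller and Qian [13]. They constructed a self-consistent "MSW-like solution" for two flavors and one angle, and stressed that their adiabatic condition is only necessary. The limit of infinite coupling reduces to a linear problem [10,11], and many-body effects have been studied in Refs. [14,15]. General nonlinear adiabatic theorems [16,17] need hypotheses on the nonlinear eigenstate that must be verified for each system. To our knowledge, no sufficient condition has been proved for multi-angle neutrinos at arbitrary coupling.

We supply one. The fraction $\varepsilon$ of the burst that misses the heaviest state obeys

$$\varepsilon\le C\left[(\omega r_H)^{-2}+\omega/V_0\right].$$

Here $\omega$ is the vacuum oscillation frequency, $r_H$ the resonance radius and $V_0$ the initial matter potential. The constant $C$ does not depend on the luminosity. Section 2 derives this bound and its extensions, and Section 3 applies them to event numbers.

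## 2 SN neutrino fluxes on Earth

### 2.1 The model

In the bulb model [18], a sphere of radius $R_\nu$ emits $\Phi$ electron neutrinos per unit time. We take any finite set of modes $k$, with energies $E_k$ and flux fractions $w_k>0$, $\sum w_k=1$. The radial velocities are $v_k=(1-u_kR_\nu^2/r^2)^{1/2}$, where $0\le u_k\le1$.

Let $\Pi=|\nu_e\rangle\langle\nu_e|$, let $M={\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})$ in the mass basis, and let $V=\sqrt2G_FN_e$. A prime denotes $d/dr$. The rank-one flavor projectors $\rho_k$ obey

$$i\rho_k'=[h_k+(J\rho)_k,\rho_k],\qquad \rho_k(r_0)=\Pi,\tag{1}$$

$$h_k=\frac1{v_k}\Big(\frac M{2E_k}+V\Pi\Big),\quad (JX)_k=\sum_lJ_{kl}w_lX_l,\quad J_{kl}=\frac{\sqrt2G_F\Phi}{4\pi r^2}\Big(\frac1{v_kv_l}-1\Big).$$

Fix a number $K$ and a reference energy $E_*$. Put $\omega=|\Delta m^2_{31}|/2E_*$, $V_0=V(r_0)$, $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. We assume:

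- **(a)** $E_*/K\le E_k\le KE_*$, $\ \bar u=\sum w_ku_k\ge1/K$, and $r_0\ge(1+1/K)R_\nu$.
- **(b)** $V>0$ is twice continuously differentiable, $r^2V$ is nonincreasing, and $r|V'|+r^2|V''|\le KV$. Moreover $V(r_H)=\omega$ at a radius $r_H\ge\max(r_0,1/\omega)$.
- **(c)** $0.025\le\alpha\equiv\Delta m^2_{21}/|\Delta m^2_{31}|\le0.032$, $\ 0.27\le s_{12}^2\le0.35$, and $1.5^\circ\le\theta_{13}\le30^\circ$.

The $r^{-3}$ profile of Ref. [1] satisfies (b). **No condition is placed on $\Phi$.** The letters $C,c$ denote positive constants that depend only on $K$.

We write $|X|$ for the Frobenius norm. Families of matrices are multiplied mode by mode, and

$$\langle X,Y\rangle=\sum w_k{\rm Tr}X_kY_k,\qquad\|X\|^2=\sum w_k|X_k|^2,\qquad\bar X=\sum w_kX_k .$$

The relevant scales are

$$\Omega=\max(V,\omega),\quad\zeta=\frac{\min(V,\omega)}\Omega,\quad\mu=\frac{\sqrt2G_F\Phi\bar uR_\nu^2}{8\pi r^4},\quad\tau^2=\frac\Omega{\Omega+\mu}.$$

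Note that $\mu\tau^2\le\Omega$. By (b), $\zeta\le\min(r/r_H,r_H/r)^2$, and

$$\Omega r^2\ge\omega r_H^2,\qquad\int\zeta\,\frac{dr}r\le1,\qquad\int\zeta\,dr\le\tfrac43r_H.\tag{2}$$

The formula for $J$ gives

$$J_{kl}\ge\mu u_l/\bar u,\qquad J_{kl}'\le0,\qquad J_{kl}+r|J_{kl}'|+r^2|J_{kl}''|\le C\mu .$$

Hence $d_k\equiv\sum_lJ_{kl}w_l\ge\mu$, and for Hermitian $X$

$$\mathcal D(X)\equiv\tfrac14\sum_{k,l}w_kw_lJ_{kl}|X_k-X_l|^2=\tfrac12\langle X,(d-J)X\rangle\ge\tfrac\mu4\|X-\bar X\|^2.\tag{3}$$

### 2.2 A stable self-consistent state

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of a Hermitian matrix $X$. For a unit vector $\chi$ define

$$\Psi(X)=2\langle\chi|X|\chi\rangle-\lambda_1-\lambda_2,\qquad f(X)=2\langle\chi|X|\chi\rangle-1 .$$

We use three properties.

1. $\Psi(X+Y)\ge\Psi(X)+\Psi(Y)$, because $\lambda_1+\lambda_2$ is subadditive (Ky Fan's inequality [19]).
2. $\Psi(\varrho)\ge f(\varrho)$ for a density matrix $\varrho$.
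3. If $n$ projects on a top eigenvector of $X$, then $X\le\lambda_2+(\lambda_1-\lambda_2)n$. Hence $\Psi(X)\le(\lambda_1-\lambda_2)f(n)$.

The key point is that a single $\chi$ makes both $\Psi(\Pi)$ and $\Psi(M)$ positive. Choose phases with $\langle\nu_e|\nu_i\rangle>0$. For the normal hierarchy take $\chi\propto\nu_e+\nu_3$. Then by (c),

$$\Psi(\Pi)=s_{13},\qquad\Psi(M)/\Delta m^2_{31}=s_{13}(1-\alpha s_{12}^2)-\alpha c_{12}^2>0.002 .$$

This is where the value $1.5^\circ$ enters. For the inverted hierarchy take $\chi=(\nu_1+\sqrt3\nu_2)/2$. Then

$$\Psi(\Pi)=2c_{13}^2\cos^2(60^\circ-\theta_{12})-1\ge\tfrac18,\qquad\Psi(M)=\tfrac12\Delta m^2_{21}.$$

In both cases $\Psi(h_k)\ge c\Omega$.

Consider the compact convex set of families of density matrices $\varrho$ with all $f(\varrho_k)\ge0$. Let $n_k$ be a top eigenprojector of $h_k+(J\varrho)_k$, and let $g_k$ be the gap $\lambda_1-\lambda_2$ of this matrix. Properties 1–3 give

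$$g_kf(n_k)\ge c\Omega+\sum_lJ_{kl}w_lf(\varrho_l).\tag{4}$$

Thus $0<f(n_k)\le1$ and $g_k\ge c\Omega$, so $\varrho\mapsto n$ maps the set continuously into itself. By Brouwer's theorem it has a fixed point, which we call $n$ from now on.

Put $H=h+Jn$ and $G_k=\lambda_1(H_k)-H_k$. Then $Gn=0$ and $G_k\ge g_k(1-n_k)$. With $f_k=f(n_k)$, apply the standard Schur estimate

$$2|Y_k||Y_l|\le|Y_k|^2f_l/f_k+|Y_l|^2f_k/f_l .$$

Together with Eq. (4), it gives for Hermitian $Y$

$$\langle Y,JY\rangle\le\sum w_k(g_k-c\Omega)|Y_k|^2 .$$

Let $TY=[[Y,n],n]$, the part of $Y$ that is off-diagonal with respect to $n$. A Hermitian family is *tangent* if $TY=Y$. It is *admissible* if it is tangent or equals $\rho-n$ for rank-one projectors $\rho_k$. In either case ${\rm Tr}(1-n_k)Y_k^2=|Y_k|^2/2$. For admissible $Y$, therefore,

$$q(Y)\equiv\langle G,Y^2\rangle-\tfrac12\langle Y,JY\rangle\ge c\Omega\|Y\|^2.\tag{5}$$

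The self-interaction has dropped out of this lower bound.

Finally, let $W(\rho)=-\langle h,\rho\rangle+\mathcal D(\rho)$. Since $Gn=0$, we have $-\langle H,\rho-n\rangle=\langle G,\rho\rangle=\langle G,(\rho-n)^2\rangle$. Expanding $W$ then gives exactly

$$W(\rho)-W(n)=q(\rho-n).\tag{6}$$

So $n$ is the unique minimum of $W$, and it is nondegenerate. By the implicit function theorem, $n(r)$ is twice continuously differentiable.

### 2.3 Variation of this state with radius

We need estimates that remain valid as $\mu\to\infty$. They are expressed in the submultiplicative norm

$$\|Y\|_\tau=\max_k|Y_k|+\tau^{-1}\max_{k,l}|Y_k-Y_l| .$$

Split $h=h^0+h^1$ as follows. For $r\le r_H$, $h^0$ is the matter term and $p=\Pi$. For $r>r_H$, $h^0$ is the vacuum term and $p=\Pi_h$, the projector on the heaviest mass eigenstate. In each region $G^0=\lambda_1(h^0)-h^0\ge0$ satisfies $G^0p=0$ and $(G^0)'\le0$. Also

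$$|h^1|+r|(h^1)'|+r^2|(h^1)''|\le C\Omega\zeta .$$

**Size of $n-p$.** Put $\rho=p$ in Eq. (6) and use $\langle h^0,n-p\rangle\le0$. This gives $q(p-n)+\mathcal D(n)\le C\Omega\zeta\|n-p\|$. By Eqs. (3) and (5),

$$\|n-p\|\le C\zeta,\qquad\|n-\bar n\|\le C\tau\zeta,\qquad q(p-n)\le C\Omega\zeta^2.\tag{7}$$

Let $m$ be the $n_j$ closest to $\bar n$. Then $\|n-m\|\le C\tau\zeta$ and $|m-p|\le C\zeta$. With $x=|n_k-m|$,

$$\tfrac12g_kx^2\le{\rm Tr}H_k(n_k-m)\le{\rm Tr}\,G^0_k(m-n_k)-\tfrac12d_kx^2+C(\Omega+\mu\tau)\zeta x .$$

Since $m-n_k=\{m,m-n_k\}-(m-n_k)^2$, the last trace is at most $2|G^0_k(m-p)|x\le C\Omega\zeta x$. Using $g_k+d_k\ge c(\Omega+\mu)$, we find $x\le C\tau\zeta$. Hence

$$\|n-p\|_\tau\le C\zeta.\tag{8}$$

**A stronger form of Eq. (5).** From $G=(1-n)G(1-n)$ we obtain $G=d(1-n)+A$, where

$$A_k=(1-n_k)\big[{\rm Tr}(h_kn_k)-h_k-S_k\big](1-n_k),\tag{9}$$

$$S_k=\sum_lJ_{kl}w_l\big[\tfrac12|n_l-n_k|^2+(n_l-n_k)^2\big].$$

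By Eq. (8), $|S_k|\le C\Omega\zeta^2$ and $|A_k|\le C\Omega$. Thus $g_k\ge\mu-C\Omega$, which together with $g_k\ge c\Omega$ gives $g_k\ge c(\Omega+\mu)$. For admissible $Y$ we also have $q(Y)=\mathcal D(Y)+\langle A,Y^2\rangle$. Equations (3) and (5) then imply

$$\Omega\big(\|Y\|^2+\tau^{-2}\|Y-\bar Y\|^2\big)\le Cq(Y).\tag{10}$$

**The linearized equation.** Define $\|F\|_*=(|\bar F|+\tau\max|F_k|)/\Omega$ and

$$B(X,Y)_k=\sum_lJ_{kl}w_l\big([X_l-X_k,Y_k]+[Y_l-Y_k,X_k]\big).$$

The mean of $B$ vanishes because $J_{kl}$ is symmetric. Therefore

$$\|B(X,Y)\|_*\le C\|X\|_\tau\|Y\|_\tau .\tag{11}$$

The same holds for $rB'$ and $r^2B''$, which are formed with $J'$ and $J''$. Note also that $B(n,n)=B(n-p,n+p)$, and likewise for $B'$ and $B''$.

Let $LY=[h,Y]+B(Y,n)=[H,Y]+[JY,n]$. We claim that for tangent $Y$

$$\|Y\|_\tau\le C\|LY\|_*.\tag{12}$$

Put $F=LY$ and $a=\|F\|_*$. Taking the commutator with $n$ gives

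$$\{G,Y\}-TJY=[n,F].$$

Pairing with $Y$ yields $2q(Y)=\langle[Y,n],F\rangle$. Write $[Y,n]$ as the constant $[\bar Y,\bar n]$ plus a remainder, whose norm is at most $2\|Y-\bar Y\|+C\tau\|Y\|$. Then

$$q(Y)\le C\Omega a\big(\|Y\|+\tau^{-1}\|Y-\bar Y\|\big).$$

By Eq. (10), $\|Y\|\le Ca$ and $\|Y-\bar Y\|\le C\tau a$.

Next, the tangent family $U=Y-T\bar Y$ obeys

$$\{G,U\}=TJ(Y-\bar Y)+[n,F]-\{A,T\bar Y\}.$$

In every mode the right side is at most $C(\Omega+\mu)\tau a$, while $|\{G_k,U_k\}|\ge g_k|U_k|$. So $|U_k|\le C\tau a$. Since $\|T\bar Y\|_\tau\le Ca$ by Eq. (8), the claim follows.

**Derivatives.** Differentiating $[h,n]+\frac12B(n,n)=0$ gives

$$Ln'=-[h',n]-\tfrac12B'(n,n),$$

$$Ln''=-[h'',n]-2[h',n']-\tfrac12B''(n,n)-2B'(n',n)-B(n',n').$$

The derivatives of $h^0$ commute with $p$, so $r|[h',n]|+r^2|[h'',n]|\le C\Omega\zeta$. From $n^2=n$, the family $n'$ is tangent and $n''=Tn''+2(1-2n)n'^2$. Apply Eqs. (11) and (12) first to $n'$ and then to $Tn''$. The result is

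$$r\|n'\|_\tau+r^2\|n''\|_\tau\le C\zeta.\tag{13}$$

### 2.4 The crossing probability

Let $\rho$ solve Eq. (1), and put $\delta=\rho-n$. Then

$$\rho'=i[G-J\delta,\rho],\qquad Q\equiv q(\delta)=\langle G,\rho\rangle-\tfrac12\langle\delta,J\delta\rangle .$$

The terms containing $\rho'$ cancel in $Q'$, leaving

$$Q'=\langle G',\rho\rangle+\langle J\delta,n'\rangle-\tfrac12\langle\delta,J'\delta\rangle .$$

As in other nonlinear adiabatic theorems [17], we control $\delta$ through this energy. To remove the large term linear in $\delta$ we use Kato's generator [20], $b=i[n',n]$. It satisfies $i[b,n]=-n'$, ${\rm Tr}\,b_kn_k'=0$ and $b'=i[n'',n]$. Hence

$$\langle b,\delta\rangle'=\langle b',\delta\rangle+\langle i[b,G],\rho\rangle-\langle J\delta,n'\rangle+\langle J\delta,i[b,\delta]\rangle .$$

Differentiating $Gn=0$ shows that

$$G'+i[b,G]=(1-n)G'(1-n)=d'(1-n)+(1-n)A'(1-n).$$

Adding the two derivatives gives the exact identity

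$$\big(Q+\langle b,\delta\rangle\big)'=\mathcal D_{J'}(\delta)+\langle(1-n)A'(1-n),\rho\rangle+\langle J\delta,i[b,\delta]\rangle+\langle b',\delta\rangle,\tag{14}$$

where $\mathcal D_{J'}$ is the form (3) with $J'$ in place of $J$. Put $\kappa=1/(\omega r_H^2)$. The four terms are bounded as follows.

1. The first is nonpositive because $J'_{kl}\le0$.
2. By Eqs. (8), (9) and (13), $A'=(1-n)(G^0)'(1-n)+O(\Omega\zeta/r)$. Since $(G^0)'\le0$, the second is at most $C\Omega\zeta\|\delta\|^2/r\le C\zeta Q/r$.
3. By symmetry the third equals $\frac i2\sum w_kw_lJ_{kl}{\rm Tr}\,(b_k-b_l)[\delta_k,\delta_l-\delta_k]$. By Eqs. (13) and (10), it is at most $C\mu\tau(\zeta/r)\|\delta\|\|\delta-\bar\delta\|\le C\zeta Q/r$.
4. Equations (2) and (5) give $\|\delta\|/r\le C\sqrt{\kappa Q}$. So the fourth is at most $C\zeta(Q+\kappa)/r$.

We also have $|\langle b,\delta\rangle|\le C\sqrt{\kappa Q}$. For a sufficiently large constant $C_1$, the function $\mathcal L=Q+\langle b,\delta\rangle+C_1\kappa$ is therefore comparable to $Q+\kappa$, and

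$$\mathcal L\ge c\Omega\|\delta\|^2,\qquad\mathcal L'\le C\zeta\mathcal L/r.\tag{15}$$

Gronwall's inequality and Eq. (2) give $\mathcal L(r)\le C\mathcal L(r_0)$. By Eq. (7), $\mathcal L(r_0)\le C(\kappa+\omega^2/V_0)$. At infinity $n\to\Pi_h$ by Eq. (8). The derivative of $\langle\Pi_h,\rho\rangle$ is $O(V)$, so this quantity has a limit. We have proved:

**Theorem 1.** *Under (a)–(c), for either hierarchy and every $\Phi\ge0$, the fraction $\varepsilon=1-\lim_{r\to\infty}\langle\Pi_h,\rho\rangle$ satisfies*

$$\varepsilon\le C\left[\frac1{(\omega r_H)^2}+\frac\omega{V_0}\right].\tag{16}$$

*The constant depends only on $K$.*

### 2.5 Beyond the mean field

Replace Eq. (1) by the Schrödinger equation for $\mathcal N$ neutrinos, all initially $\nu_e$, with $w_k\mathcal N\ge\mathcal N_*$ particles in mode $k$. The forward-scattering Hamiltonian is

$$\hat H=\sum_ih_{k(i)}+\frac1{\mathcal N}\sum_{i<j}J_{k(i)k(j)}\hat P_{ij},$$

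where $\hat P_{ij}$ exchanges flavors. The state stays symmetric within each mode.

We use the finite quantum de Finetti theorem [21,22]. On the symmetric subspace of $m$ three-level particles, consider measuring in the coherent states $\psi^{\otimes m}$ and then preparing one or two copies of $\psi$. This channel differs from the partial trace onto one or two particles by at most $C/m$ in diamond norm.

Measuring every mode in this way defines, at each radius, a probability distribution over families $\rho$. To a polynomial

$$X_0+\sum w_k{\rm Tr}X_k\rho_k+\sum w_kw_l{\rm Tr}\,Y_{kl}(\rho_k\otimes\rho_l)$$

associate the operator $X_0+\mathcal N^{-1}\sum_iX_{k(i)}+\mathcal N^{-2}\sum_{i\ne j}Y_{k(i)k(j)}$. Its expectation differs from the average of the polynomial by at most

$$\frac C{\mathcal N_*}\Big(\sum w_k|X_k|+\sum w_kw_l|Y_{kl}|\Big).\tag{17}$$

Up to a function of $r$ alone, $\mathcal L=\langle b-h,\rho\rangle-\frac12\langle\rho,J\rho\rangle$. Its operator is $(\sum_ib_{k(i)}-\hat H)/\mathcal N$. Because $\hat H$ commutes with itself and $b$ is a one-body term, the Heisenberg derivative is exactly the operator associated with

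$$\langle b'-h',\rho\rangle-\tfrac12\langle\rho,J'\rho\rangle+\langle i[h+J\rho,b],\rho\rangle ,$$

which is the mean-field derivative.

The inequalities (15) hold for every family of rank-one projectors, so they may be averaged. Let $\mu_0=\mu(r_0)$. For $\mathcal L$ and for $\Omega\|\delta\|^2=2\Omega(1-\langle n,\rho\rangle)$, the bracket in Eq. (17) is at most $C(V_0+\mu_0)$. For $\mathcal L'$ it is at most

$$\sum w_k|h_k'|+C\sum w_kw_l|J_{kl}'|+C(V_0+\mu_0)\zeta/r .$$

This has integral at most $C(V_0+\mu_0)$, because $V/v_k$, $1/v_k$ and $J_{kl}$ are nonincreasing. Gronwall's inequality now gives:

**Theorem 2.** *Under (a)–(c), the exact many-body evolution satisfies*

$$\varepsilon\le C\left[\frac1{(\omega r_H)^2}+\frac\omega{V_0}+\frac{V_0+\mu_0}{\omega\mathcal N_*}\right].\tag{18}$$

Generic mean-field error estimates grow exponentially with $\int\mu\,dr$. Here the cost is only linear in $\mu_0$.

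### 2.6 Other flavors and broken symmetries

Now let all six species stream freely outward from $r_0$, with radial velocities $v_k\ge1/K$. Their distributions may depend on time, position and direction. We keep (b), (c) and the energy range in (a). Initially the states are flavor-diagonal, with occupations $f_e$ and $f_\mu=f_\tau=f_x$, and similarly for antineutrinos.

On each ray write the occupation matrix as $f_x+(f_e-f_x)\rho_k$. Give antineutrinos $E_k<0$, and put $s_k={\rm sign}[(f_e-f_x)E_k]$. At each point of spacetime, let $\varphi$ be the total radial flux of $|f_e-f_x|$ and let $w_k$ be its normalized distribution. The kinetic equation [23] is then Eq. (1) along each ray, with sums read as integrals and

$$(JX)_k=\sum_lJ_{kl}s_lw_lX_l,\qquad J_{kl}=\sqrt2G_F\varphi\,\frac{1-\mathbf v_k\cdot\mathbf v_l}{v_kv_l}.$$

In this subsection $\mu(r)$ denotes any function for which the following holds.

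- **(d)** $J_{kl}\le\mu\le K\Omega$. Along every ray, $|(Ja)_k'|\le K\mu/r$ for each function $a(E_l)$ with $|a|\le1$.

The second condition says that the primary fluxes vary slowly. It does not restrict the scales on which $\rho$ may vary.

Consider an early time window $t-r\le t_*$, and normalize the weight emitted in it to one. Let $\eta$ be the part of this weight with $s_k=-1$, that is, the crossed part of the spectrum.

Let $p_k$ be the top eigenprojector of $h_k$, which is the ordinary adiabatic MSW state. Put $\sin\vartheta_{kl}=|p_k-p_l|/\sqrt2$ and

$$\gamma(r)=\sup\Big(\sum w_kw_lJ_{kl}^2\sin^2\vartheta_{kl}\Big)^{1/2},\qquad\Gamma=\int_{r_0}^\infty\gamma\,dr ,$$

where the supremum runs over the sphere of radius $r$ and over the window.

The top eigenvalue of $h_k$ is simple for both signs of $E_k$, since $M$ is nondegenerate and $\nu_e$ overlaps every mass state. By compactness in $V/\omega\in[0,\infty]$, its gap is at least $c\Omega$. Perturbation theory in $\zeta$ then gives

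$$|[p_k,p_l]|+r|p_k'|+r^2|p_k''|\le C\zeta .$$

The family $Z=p'+i[Jp,p]$ is tangent at $p$. Let $\Theta$ be the tangent solution of $\{\lambda_1(h)-h,\Theta\}=-Z$. By (d),

$$|\Theta|+r|\Theta'|\le C\zeta(\mu+1/r)/\Omega .$$

Redefine $n=e^{i\Theta}pe^{-i\Theta}$. In the residual $X=n'+i[h+Jn,n]$, the term $i[h,i[\Theta,p]]$ cancels $Z$. What remains obeys

$$|X|\le C\big(|\Theta'|+(\mu+1/r)\max|\Theta|+\Omega|\Theta|^2\big)\le C\zeta(\mu+1/r)^2/\Omega .$$

With $\delta=\rho-n$ and $e_k=|\delta_k|^2/2\le1$, the equation of motion gives

$$e_k'=-{\rm Tr}X_k\delta_k+i\sum_lJ_{kl}s_lw_l\,{\rm Tr}\,n_k[\delta_l,\delta_k].$$

In $\sum s_kw_ke_k'$, antisymmetry replaces $n_k$ by $(n_k-n_l)/2$. For Hermitian matrices $|[\delta_l,\delta_k]|\le\sqrt2|\delta_l||\delta_k|$. The Cauchy-Schwarz inequality then yields

$$\sum s_kw_ke_k'\le\max|X|\sqrt{2\bar e}+2\big(\gamma+C\mu\max|\Theta|\big)\bar e .$$

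Set $z_k=1-s_k+s_ke_k$, so that $e_k\le z_k\le2$. Let $y^2(r)$ be the total weighted flux of $z$ through radius $r$ within the window. Weights are conserved along rays. Since $t-r$ is nondecreasing along a ray, rays can leave the window but cannot enter it. Using $y\le\sqrt2$, we obtain

$$y'\le\gamma y+C\zeta(\mu+1/r)^2/\Omega,\qquad y(r_0)\le\sqrt{2\eta}+C\omega/V_0 .$$

Integrating with Eq. (2) proves:

**Theorem 3.** *Under these assumptions, the weight $\varepsilon$ that arrives within the window outside the ordinary MSW states satisfies*

$$\sqrt\varepsilon\le e^\Gamma\left[\sqrt{2\eta}+C\Big(\frac\omega{V_0}+\frac1{\omega r_H}+\int\frac{\zeta\mu^2}\Omega\,dr\Big)\right].\tag{19}$$

The bound covers fast and slow instabilities of any wavelength, including their nonlinear stage. Exact lepton number conservation [6] would give $\varepsilon\le2\eta$. Equation (19) shows how much of that argument survives mixing and both resonances.

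For an order-of-magnitude estimate, take a density $4\times10^{10}(100\,{\rm km}/r)^3\,{\rm g/cm^3}$ with electron fraction $1/2$. Let $\Phi=10^{58}\,{\rm s^{-1}}$, $R_\nu=60$ km and $r_0=100$ km, and let $\omega$ and its spread be about $0.5\,{\rm km^{-1}}$. Then $r_H\approx2.5\times10^4$ km and $\omega/V_0\sim10^{-7}$. Below $r_H$ we have $J/V\sim0.4\,{\rm km}/r$ and $V\sin\vartheta\sim0.1\,{\rm km^{-1}}$, so $\Gamma\sim0.3$. The last integral in Eq. (19) is a few times $10^{-3}$.

### 2.7 Earth matter effects

For the normal hierarchy we need the probability $P_{3e}$ that an incident $\nu_3$ is detected as $\nu_e$. Let $\Delta=\Delta m^2_{32}/2E$. Suppose that the potential along the path rises to a maximum $V_m<\Delta$ and then falls, with jumps allowed.

The top eigenvector $\phi$ of $M/2E+V\Pi$ has a gap of at least $\Delta-V$. Hence $|d\phi/dV|\le|\langle\nu_e|\phi\rangle|/(\Delta-V)$, which integrates to $|\langle\nu_e|\phi\rangle|\le s_{13}\Delta/(\Delta-V)$.

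The angle between the neutrino state and $\phi$ changes only through the motion of $\phi$. It is therefore bounded by the length of the path of $\phi$ as $V$ goes from $0$ to $V_m$ and back. This gives

$$\big|\sqrt{P_{3e}}-s_{13}\big|\le s_{13}\,\xi,\qquad\xi=\frac{2V_m}{\Delta-V_m}.\tag{20}$$

With $V_m\le5\times10^{-13}$ eV and $E\le30$ MeV, we have $\xi\le0.026$ at every incident angle.

## 3 Information about $\theta_{13}$ larger than $1.5^\circ$

Let $N_{NC}$ be the expected number of neutral-current excitations of the 15.11 MeV level of $^{12}$C, with cross section $\sigma(E)$. Comparing neutral and charged currents is a standard way to cancel the source normalization [3,24].

We weight each charged-current $\nu_e$ event, using its reconstructed energy, by $\sigma/\sigma_{CC}$ and by the ratio of target numbers. Call the expected weighted sum $N_{\nu_e}$. It has the same energy response as $N_{NC}$ if the charged-current threshold lies below 15.11 MeV, as it does for argon. For capture on carbon, the interval 15.1–17.3 MeV needs a separate correction.

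For the pure $\nu_e$ burst put $R=N_{\nu_e}/N_{NC}$ and $\Lambda=\max\sigma(E_k)/\sum w_k\sigma(E_k)$. Neutrinos outside the heaviest state change $R$ by at most $\Lambda\varepsilon$. For an unshadowed detector,

$$0\le R-\sin^2\theta_{13}\le\Lambda\varepsilon\qquad\text{(normal hierarchy)},\tag{21}$$

$$|R-\cos^2\theta_{13}\sin^2\theta_{12}|\le\Lambda\varepsilon\qquad\text{(inverted hierarchy)},\tag{22}$$

with $\varepsilon$ bounded by Eq. (16) or (18). The lower bound in Eq. (21) holds because $\nu_3$ has the smallest $\nu_e$ content, for all angles in (c) with $s_{13}\le c_{13}s_{12}$. Otherwise it is replaced by $-\Lambda\varepsilon$. For a shadowed detector and the normal hierarchy, Eq. (20) gives

$$s_{13}^2(1-\xi)^2-\Lambda\varepsilon\le R\le s_{13}^2(1+\xi)^2+\Lambda\varepsilon ,$$

where $\xi<1$ is taken at the highest energy.

For the measured angles, the limiting values in Eqs. (21) and (22) are $0.022$ and $0.30$. These values are the familiar ones [3,4]. What is new is that they are approached uniformly in the strength of the self-interaction. The distance cancels, and the spectrum and density profile enter only through the error terms. For the normal hierarchy, $R$ thus remains sensitive to $\theta_{13}$ in the range where the ratio of Ref. [1] is nearly flat.

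When other species are present, the data themselves limit the contamination. Let $N_e$, $\bar N_e$ and $N_x$ be the primary fluences folded with $\sigma$. Assume equal fluences of the four non-electron species, equal neutral-current responses, no shadowing and the normal hierarchy. With $a=c_{13}^2c_{12}^2$, and up to the error of Theorem 3,

$$N_{\nu_e}=s_{13}^2N_e+c_{13}^2N_x,\qquad N_{\bar\nu_e}=a\bar N_e+(1-a)N_x,\qquad N_{NC}=N_e+\bar N_e+4N_x .$$

Then $N_{\nu_e}-s_{13}^2N_{NC}=(1-5s_{13}^2)N_x-s_{13}^2\bar N_e$. To the same accuracy,

$$|R-\sin^2\theta_{13}|\le\frac{N_{\bar\nu_e}}{(1-a)N_{NC}}\approx3.1\,\frac{N_{\bar\nu_e}}{N_{NC}}.\tag{23}$$

The $\bar\nu_e$ count therefore shows how early the time window must be closed.

## 4 Summary and discussion

We have proved a sufficient condition for adiabatic conversion of the $\nu_e$ burst when collective and MSW effects act together. It covers three flavors, many energies and angles, both hierarchies and any luminosity. The main step is Eq. (4), which gives the nonlinear system a stability margin that self-interactions cannot reduce. The same argument controls many-body correlations. A separate estimate controls crossed spectra and symmetry breaking when $\Gamma$ is moderate.

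These results have definite limits. The constants $C$ have not been evaluated and may be large, so the theorems establish rates and uniformity, not numerical error bars. They do not exclude the splits found for steep O-Ne-Mg profiles [9–11], for which $K$ is large. Uniformity in the luminosity is proved only for the stationary bulb model. The spectra are restricted to a finite energy range. Collisions, inward-moving neutrinos and the radiative $\mu$–$\tau$ potential are omitted, and Theorem 3 says little about the accretion phase, where $\eta$ is large.

Finally, $N$ charged-current events determine $\sin\theta_{13}$ to about $1/(2\sqrt N)$ at best, so the method will not rival reactor precision. Its practical role is to support the burst as a test of the hierarchy and of standard neutrino propagation.
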